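\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Vnk}[2][k]{\mathrm{V}_{#2}^{(#1)}}
\newcommand{\Ink}[2][k]{I_{#2}^{(#1)}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Finiteness for chirality varieties\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

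\begin{abstract}
The {\em chirality variety} is parameterised by the Vandermonde
determinants of all $k$-subsets of $n$ scalars. Draisma proved that in
characteristic zero, for fixed $k$ and growing $n$, its ideal is generated
by finitely many polynomials up to symmetry. We show that one finite list
of integer polynomials does this simultaneously in all but finitely many
characteristics. Some exception is unavoidable: in characteristic two, for
every $k \geq 3$, we construct minimal generators of arbitrarily high
degree. We also show that, over any field, equations involving at most $2k$
of the $n$ indices define the variety as a set.
\end{abstract}

\maketitle

\section{Results}

\subsection*{Chirality varieties}
Fix an integer $k \geq 2$ and a field $K$. For $n \geq k$ write
$[n]:=\{1,\ldots,n\}$, and let $P_n$ be the polynomial ring over $K$ with
one variable $y_J$ for each $k$-subset $J$ of $[n]$. Let
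$\Ink{n}=\Ink{n}(K)$ be the kernel of the homomorphism
\[ P_n \to K[x_1,\ldots,x_n], \qquad
y_J \mapsto \Delta_J:=\prod_{i,j \in J,\ i<j}(x_i-x_j). \]
This homogeneous prime ideal defines the {\em chirality variety}
$\Vnk{n}$. We regard $y_J$ as an alternating function of its $k$ indices,
so that $\Sym(n)$ acts on $P_n$ and preserves $\Ink{n}$.

One of the two main theorems of \cite{Draisma10} says that if $K$ has
characteristic zero, then there is an $N$ such that for all $n \geq N$ the
$\Sym(n)$-translates of $\Ink{N}$ generate $\Ink{n}$. The proof uses the
Reynolds operator of $\SL_k$ to show that the Pl\"ucker algebra is
Noetherian up to symmetry. Neither ingredient is available over a general
field. For $1<k<n$ the Pl\"ucker algebra is not a pure subring of the
polynomial ring in any positive characteristic \cite{HJPS}. Moreover, for
$k=2$ in characteristic two it is not Noetherian up to symmetry, by an
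example of Draisma, Krasilnikov, and Krone; see \cite[Section 1.1]{DEFM}
and \cite{Ganapathy}.

What has been established for chirality varieties in positive characteristic
is set-theoretic finiteness, without a bound. This is remarked in
\cite[Section 6]{Draisma10}, and it is a special case of a theorem of Draisma,
Eggermont, Farooq, and Meier on equivariant polynomial parameterisations
over Noetherian rings \cite{DEFM}. These authors conjecture that the full
ideal of such a parameterisation is finitely generated up to symmetry, as
it is for monomial parameterisations \cite{DEKL}.

\subsection*{Almost all characteristics}
Our first theorem removes the hypothesis on the characteristic, apart from
finitely many primes. Neither the bound nor the equations depend on the
field.

\begin{thm}[Scheme-theoretic finiteness in almost all characteristics]
\label{thm:AlmostAll}
For every $k \geq 2$ there exist natural numbers $N$ and $p_0$ and finitely
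many polynomials $f_1,\ldots,f_l \in \ZZ[y_J \mid J \subseteq [N]]$ with
the following property. If the characteristic of $K$ is zero or larger than
$p_0$, then for all $n \geq N$ the $\Sym(n)$-orbits of $f_1,\ldots,f_l$
generate $\Ink{n}(K)$.
\end{thm}

For a single value of $n$, generators in characteristic zero remain
generators modulo all but finitely many primes. The content of the theorem
is that the exceptional primes for all $n$ together still form a finite set.

\subsection*{Characteristic two}
The best one could hope for is that there are no exceptional primes at all.
For $k=2$ this is so, since the parameterisation is linear. For every other
$k$ it is false. Let $\fm$ be the ideal generated by all $y_J$, and call a
homogeneous element of $\Ink{n}$ a {\em minimal generator} if it does not
lie in $\fm \Ink{n}$.

\begin{thm}[Failure of finiteness in characteristic two]
\label{thm:Two}
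Let $K$ have characteristic two, let $k \geq 3$ and $t \geq 0$, and set
$n:=k+3+2t$. Then $\Ink{n}$ has a minimal generator of degree $2t+4$.
Consequently there is no $N$ such that the translates of $\Ink{N}$
generate $\Ink{n}$ for all $n \geq N$.
\end{thm}

\begin{ex}
Take $k=3$. For $t=0$ our generator is the classical condition
\[ D_{\{1,\ldots,6\}}=
y_{123}y_{145}y_{246}y_{356}-y_{124}y_{135}y_{236}y_{456} \]
for six points to lie on a conic. For $t=1$ it is
\[ \frac12 \sum_{1 \leq a<b \leq 7} (-1)^{a+b}\, y_{ab8}^2\,
D_{[8] \setminus \{a,b\}}, \]
which acquires integer coefficients when rewritten by means of the
Pl\"ucker relations. If $2$ is invertible, then this sextic follows from
the conic conditions and the Pl\"ucker relations. In characteristic two it
does not follow from any relations of lower degree.
\end{ex}

\subsection*{A set-theoretic bound}
On the level of points the characteristic plays no role, and here we can
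give an explicit bound. For a point $y=(y_J)_J$ and a subset
$S \subseteq [n]$ we write $y[S]:=(y_J)_{J \subseteq S}$.

\begin{thm}[Effective set-theoretic finiteness]
\label{thm:Set}
Let $K$ be any field and let $n \geq 2k$. A $K$-rational point $y$ lies on
$\Vnk{n}$ if and only if $y[S]$ lies on $\Vnk{2k}$ for all
$S \subseteq [n]$ of size $2k$.
\end{thm}

\subsection*{Preview}
Section \ref{sec:Ideals} presents $\Ink{n}$ in terms of the
$\SL_k$-invariants in an ideal $\fa_n$ of functions on $k \times
n$-matrices. In Section \ref{sec:Initial} we bound the degrees in a
Gr\"obner basis of $\fa_n$, uniformly in $n$ and in almost all
characteristics. Section \ref{sec:Invariants} contains our replacement for
the Reynolds operator, Proposition \ref{prop:Invariants}. Its point is that
the $i$-th syzygies of $\fa_n$ have degree at most linear in $i$, and for
large $p$ this is too small for them to have cohomology in degree $i$. The
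three theorems are proved in Section \ref{sec:Proofs}; the second and third
are independent of Sections \ref{sec:Initial} and \ref{sec:Invariants}.

\section{Chirality ideals and brackets}
\label{sec:Ideals}

Let $B_n:=K[w_{ij} \mid i \in [k],\ j \in [n]]$ be the coordinate ring of
the space of matrices with columns $w_1,\ldots,w_n$, on which $\GL_k$ acts
by left multiplication. The {\em bracket} $[J]$ is the maximal minor with
column set $J$, and $R_n \subseteq B_n$ is the algebra generated by the
brackets. We use the fundamental theorems of invariant theory in their
characteristic-free form \cite{DCP,BV}. First, $R_n=B_n^{\SL_k}$ if $K$ is
infinite, and an integer polynomial that is invariant under $\SL_k(\CC)$
is an integer polynomial in the brackets. Second, the kernel of $P_n \to
R_n,\ y_J \mapsto [J]$ is generated by the quadratic Pl\"ucker relations.

Set $\nu(x):=(x^{k-1},\ldots,x,1)^T$, let $g$ be a $k \times k$-matrix of
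variables, and let $\fa_n$ be the kernel of
\[ B_n \to K[g,x_1,\ldots,x_n], \qquad w_j \mapsto g\,\nu(x_j). \]
The ideal $\fa_n$ is homogeneous and $\GL_k$-stable. Since $[J]$ is mapped
to $\det(g)\Delta_J$, we find that
\begin{equation} \label{eq:Preimage}
\Ink{n} \text{ is the pre-image of } \fa_n \cap R_n \text{ under }
P_n \to R_n.
\end{equation}
All of these constructions commute with extension of $K$.

Every map $[m] \to [n]$, injective or not, induces a substitution of indices
$P_m \to P_n$, which sends $\Ink{m}$ into $\Ink{n}$. This allows us to turn
bounds on degrees into bounds on the number of indices.

\begin{lm} \label{lm:Width}
Every $f \in \Ink{n}$ of degree at most $d$ is a sum of elements of
$\Ink{n}$ of degree at most $d$, each involving at most $kd+1$ indices.
\end{lm}

\begin{proof}
For $2 \leq j \leq n$ let $\rho_j$ be the substitution that replaces the
index $j$ by $1$. These maps commute, and
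\[ f=\sum_{S \subseteq \{2,\ldots,n\}}\ \prod_{j \in S}(1-\rho_j)
\prod_{j \notin S \cup \{1\}} \rho_j\ f. \]
The term labelled $S$ lies in $\Ink{n}$ and involves only indices from
$S \cup \{1\}$. As $1-\rho_j$ kills each monomial that does not involve
$j$, that term is zero if $|S|>kd$.
\end{proof}

Call a polynomial in the $y_J$ {\em multihomogeneous} if each index occurs
equally often in all of its monomials.

\begin{lm} \label{lm:RaiseK}
If $\Ink{n}$ has a multihomogeneous minimal generator of degree $d$, then so
has $\Ink[k+1]{n+1}$.
\end{lm}

\begin{proof}
Let $f$ be such a generator, and let $f^+$ arise from it by substituting
$y_{J \cup \{n+1\}}$ for each $y_J$. We have
$\Delta_{J \cup \{n+1\}}=\Delta_J \prod_{j \in J}(x_j-x_{n+1})$. Hence, by
multihomogeneity, $f^+(\Delta)$ is a multiple of $f(\Delta)=0$. So $f^+$ is a
multihomogeneous element of $\Ink[k+1]{n+1}$.

Let $\rho$ be the homomorphism that sends $y_{J \cup \{n+1\}}$ to $y_J$
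and kills all variables not involving $n+1$. If $F$ is homogeneous of degree
$e$, then the coefficient of $x_{n+1}^{ke}$ in $F(\Delta)$ is $\pm(\rho
F)(\Delta)$. Therefore $\rho$ maps $\Ink[k+1]{n+1}$ into $\Ink{n}$, and
$\fm\Ink[k+1]{n+1}$ into $\fm\Ink{n}$. Since $\rho f^+=f$, the element
$f^+$ is a minimal generator.
\end{proof}

\section{Initial ideals in almost all characteristics}
\label{sec:Initial}

The following lemma is the well-quasi-order argument of
\cite{Cohen,AH,HS}, carried out over the integers.

\begin{lm} \label{lm:Initial}
There exist integers $\delta \geq 2$ and $c \neq 0$, depending only on $k$,
such that for all $n$ and all fields $K$ in which $c \neq 0$ the ideal
$\fa_n$ has an initial ideal generated in degrees at most $\delta$.
\end{lm}

\begin{proof}
Let $C_n:=\ZZ[g,x_1,\ldots,x_n,w_1,\ldots,w_n]$, and let $\fb_n \subseteq
C_n$ be generated by the entries of the vectors $w_j-g\,\nu(x_j)$. Order the
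$w_{ij}$ first by $j$ and then by $i$, order the $x_j$ by $j$, and fix an
order on the entries of $g$. Declare all $w_{ij}$ smaller than the entries
of $g$, and these smaller than all $x_j$. We use the corresponding
lexicographic monomial order. Each strictly increasing map $\pi:[m] \to [n]$
induces a homomorphism $C_m \to C_n$ that preserves this order and maps
$\fb_m$ into $\fb_n$.

For monomials $u \in C_m$ and $v \in C_n$ write $(m,u) \preceq (n,v)$ if
$\pi u$ divides $v$ for some such $\pi$. A pair $(m,u)$ amounts to an element
of $\NN^{k^2}$ together with a word of length $m$ over $\NN^{k+1}$. So
$\preceq$ is a well-quasi-order by the lemmas of Dickson and Higman
\cite{Higman}. Hence there are finitely many non-zero $b_i \in \fb_{m_i}$
such that the leading monomial of any non-zero element of any $\fb_n$ is
divisible by that of some $\pi b_i$. Let $c$ be the product of the leading
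coefficients of the $b_i$, and let $\delta \geq 2$ bound the degrees of their
leading monomials.

Call a monomial in $C_n$ standard if it is not divisible by the leading
monomial of any $\pi b_i$. By the division algorithm the standard monomials
span $(C_n/\fb_n)[1/c]$ over $\ZZ[1/c]$, and by the choice of the $b_i$ they
are linearly independent. So they also form a basis of $K \otimes
(C_n/\fb_n)$. The $\pi b_i$ keep their leading monomials over $K$, and hence
form a Gr\"obner basis of the ideal generated by $\fb_n$ in $K \otimes C_n$.
That ideal intersects $B_n$ in $\fa_n$, and our order eliminates $g$ and the
$x_j$. So those $\pi b_i$ that lie in $B_n$ form a Gr\"obner basis of
$\fa_n$.
\end{proof}

\section{Invariants without a Reynolds operator}
\label{sec:Invariants}

In this section $K$ is algebraically closed of characteristic $p \geq 0$.
We abbreviate $G:=\SL_k$ and $B:=B_n$, and write $H^i(G,-)$ for rational
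cohomology. Let $W$ be the $\GL_k$-module spanned by the entries of one
column. Polynomial $\GL_k$-modules are understood with respect to $W$, so
that the degree-$e$ part of $B$ is polynomial of degree $e$. The simple
polynomial modules $L(\lambda)$ of degree $e$ are labelled by the partitions
$\lambda$ of $e$ with at most $k$ parts, and $L(\lambda)$ is the socle of
the dual Weyl module $\nabla(\lambda)$. We need three standard facts.

\begin{enumerate}
\item[(a)] If $p=0$ or $e<p$, then every finite-dimensional polynomial
module of degree $e$ is semisimple, and is a direct summand of a direct sum of
copies of $W^{\otimes e}$ \cite[Section 2.6]{Green}.
\item[(b)] We have $H^i(G,\nabla(\lambda) \otimes B)=0$ for $i>0$. Indeed,
$B$ is a direct sum of tensor products of symmetric powers of $W$, and
hence has a good filtration; see \cite[II.4.13 and II.4.21]{Jantzen}.
\item[(c)] Let $p>0$ and let $L(\mu)$ be a composition factor of
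$\nabla(\lambda)/L(\lambda)$. Then $\mu$ is strictly smaller than $\lambda$
in the dominance order, and $(\mu_j-j)_{j \in [k]}$ is congruent modulo $p$
to a permutation of $(\lambda_j-j)_{j \in [k]}$. This is the linkage
principle \cite[II.6.13]{Jantzen}.
\end{enumerate}

The next lemma is a crude form of the bounds on good filtration dimension in
\cite{FP,Parker}. We include its short proof.

\begin{lm} \label{lm:Vanishing}
Let $T$ be a finite-dimensional polynomial module with all degrees at most
$e$, and let $i \geq 1$. If $p=0$ or $pi \geq (k+1)!\,e$, then
$H^i(G,T \otimes B)=0$.
\end{lm}

\begin{proof}
For $p=0$ all higher cohomology vanishes. So let $p>0$. We may assume that
$T=L(\lambda)$; suppose that $H^i(G,L(\lambda) \otimes B) \neq 0$. By (b)
and the long exact sequence, $\nabla(\lambda)/L(\lambda)$ has a composition
factor $L(\mu)$ with $H^{i-1}(G,L(\mu) \otimes B) \neq 0$. In particular
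$\nabla(\lambda)$ is not semisimple, so that $e \geq p$ by (a).

Repeating this step we obtain partitions
$\lambda=\lambda^0,\lambda^1,\ldots,\lambda^i$, each related to the previous
one as in (c). The integers $\sum_j (k-j)\lambda^s_j$ for $s=0,\ldots,i$
decrease strictly, lie between $0$ and $(k-1)e$, and occupy at most $k!$
residue classes modulo $p$. Hence
\[ i+1 \leq k!\,\bigl(1+(k-1)e/p\bigr) \leq k!\,ke/p, \]
which contradicts the assumption on $p$.
\end{proof}

\begin{prop} \label{prop:Invariants}
Let $\fa \subseteq B_n$ be a homogeneous $\GL_k$-stable ideal that has an
initial ideal generated in degrees at most $\delta$. If $p=0$ or $p \geq
2(k+1)!\,\delta$, then the ideal $\fa \cap R_n$ of $R_n$ is generated by
polynomials of degree at most $\delta$ in the brackets.
\end{prop}

Note that $n$ appears neither in the condition on $p$ nor in the degree bound.

\begin{proof}
By the Taylor resolution of the initial ideal and the semicontinuity of graded
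Betti numbers \cite[Sections 3.3 and 7.1]{HH}, the space $\Tor^B_j(\fa,K)$
lives in degrees at most $\delta(j+1)$. Starting with $Z_0:=\fa$ we
construct exact sequences of graded $\GL_k$-equivariant $B$-modules
\begin{equation} \label{eq:Syzygies}
0 \to Z_{i+1} \to T_i \otimes B \to Z_i \to 0,
\end{equation}
such that $\Tor^B_j(Z_i,K)$ lives in degrees at most $\delta(i+j+1)$ for all
$j$. Given $Z_i$, let $T_i$ be the sum of its components of degree at most
$\delta(i+1)$. By the bound for $j=0$ the multiplication map $T_i \otimes B
\to Z_i$ is surjective; let $Z_{i+1}$ be its kernel. The bounds for $Z_{i+1}$
follow from the exact sequences
\[ \Tor^B_{j+1}(Z_i,K) \to \Tor^B_j(Z_{i+1},K) \to
\Tor^B_j(T_i \otimes B,K). \]
The degree-$e$ part of each $Z_i$ is a finite-dimensional polynomial module
of degree $e$. Furthermore, the multiplication map is bijective in the lowest
degree occurring in $Z_i$. So that degree increases strictly with $i$, and in
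any fixed degree $Z_i$ is zero for all sufficiently large $i$.

For $i \geq 1$ the degrees of $T_i$ are at most $2\delta i$. Hence
$H^i(G,T_i \otimes B)=0$ by Lemma \ref{lm:Vanishing}, and
\eqref{eq:Syzygies} yields degree-preserving injections
\[ H^1(G,Z_1) \hookrightarrow H^2(G,Z_2) \hookrightarrow H^3(G,Z_3)
\hookrightarrow \cdots. \]
In every fixed degree these spaces are eventually zero. So $H^1(G,Z_1)=0$,
and therefore the map $(T_0 \otimes B)^G \to \fa^G=\fa \cap R_n$ is
surjective.

It remains to show that the $R_n$-module $(T_0 \otimes B)^G$ is generated in
degrees at most $k\delta$, since brackets have degree $k$. By (a) it
suffices to do this for $(W^{\otimes e} \otimes B)^G$ with $e \leq \delta$.
This module is the part of $B_{n+e}^G=R_{n+e}$ that is linear in each of $e$
additional columns. It is spanned by products of brackets in which at most
$e$ factors involve an additional column. The remaining factors lie in
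$R_n$, which proves the claim.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:Proofs}

\subsection*{Almost all characteristics}

\begin{proof}[Proof of scheme-theoretic finiteness in almost all
characteristics]
Take $\delta$ and $c$ as in Lemma \ref{lm:Initial}, and let the
characteristic of $K$ be zero or larger than both $|c|$ and
$2(k+1)!\,\delta$. Apply Proposition \ref{prop:Invariants} to $\fa_n$ over
the algebraic closure of $K$. By \eqref{eq:Preimage}, and because the
Pl\"ucker relations have degree $2 \leq \delta$, the ideal $\Ink{n}(K)$ is
generated in degrees at most $\delta$ for every $n$. Set $N:=k\delta+1$. By
Lemma \ref{lm:Width}, for $n \geq N$ that ideal is generated by the
$\Sym(n)$-translates of the part of $\Ink{N}(K)$ of degree at most $\delta$.

This part is the kernel over $K$ of one finite integer matrix, namely the
matrix of the substitution $y_J \mapsto \Delta_J$ in degrees at most
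$\delta$. Let $f_1,\ldots,f_l$ be a basis of the kernel over $\ZZ$. It is
also a basis of the kernel over $K$ as soon as the matrix has the same rank
over $K$ as over the rationals. This excludes only finitely many further
primes.
\end{proof}

\subsection*{Characteristic two}
By Lemma \ref{lm:RaiseK} we may concentrate on $k=3$. Set $m:=2t+5$ and
$n:=m+1$, and write $w_j=(u_j,v_j,h_j)^T$. We first construct a relation
over $\ZZ$.

We work in the exterior algebra on generators $e_1,\ldots,e_m$ with
polynomial coefficients, and write $e_S$ for the product of the $e_j,\ j \in
S$ in increasing order. For a polynomial $q(u,v,h)$ set $\widehat{q}:=
\sum_{j=1}^m q(w_j)e_j$, and abbreviate
\[ \alpha:=\widehat{u^2}, \qquad \beta:=\widehat{uv}, \qquad
\gamma:=\widehat{v^2}. \]
For a $2$-form $\eta=\sum_{a<b}\eta_{ab}e_ae_b$ the divided power
$\eta^{[s]}$ is the sum of all products of $s$ distinct terms of $\eta$. It
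is defined over any ring and equals $\eta^s/s!$ in characteristic zero.

For a $6$-subset $S$ of $[n]$ let $D_S$ be the determinant of the matrix of
values of the six quadratic monomials in $u,v,h$ at the $w_j,\ j \in S$. It
is an $\SL_3$-invariant. Set
\[ \Omega:=\sum_{S \subseteq [m],\ |S|=5} D_{S \cup \{n\}}\, e_S, \qquad
\omega:=\sum_{1 \leq a<b \leq m} [abn]^2\, e_ae_b, \]
and define $F \in \ZZ[w_1,\ldots,w_n]$ by $\Omega\,\omega^{[t]}=F\,e_{[m]}$.
Then $F$ is an $\SL_3$-invariant, homogeneous of degree $2$ in each of
$w_1,\ldots,w_m$ and of degree $2t+2$ in $w_n$.

\begin{lm} \label{lm:Divisible}
The polynomial $F$ is divisible by $2^t$. For $w_n=(0,0,1)^T$ we have
\begin{equation} \label{eq:Formula}
2^{-t}F\,e_{[m]}=\pm\widehat{hu}\,\widehat{hv}\,\alpha\beta\gamma\,
\theta^{[t]}, \quad \text{where }
\theta:=\sum_{a<b}(v_a^2u_b^2-u_av_au_bv_b)\,e_ae_b.
\end{equation}
\end{lm}

\begin{proof}
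For this value of $w_n$ we have $\Omega=\pm\widehat{hu}\,\widehat{hv}\,
\alpha\beta\gamma$ and $[abn]=u_av_b-v_au_b$, so that
$\omega=\alpha\gamma+2\theta$. As $\Omega\alpha=0$, formula
\eqref{eq:Formula} follows. Over the ring $\ZZ[w_1,\ldots,w_n,h_n^{-1}]$
there is a matrix of determinant $1$ that maps the generic column $w_n$ to
$(0,0,1)^T$. By invariance $F$ is divisible by $2^t$ in that ring, which
means that all coefficients of $F$ are.
\end{proof}

By the first fundamental theorem, $2^{-t}F$ is the value at the brackets of
an integer polynomial $f$ in the $y_J$, which we may take multihomogeneous.
Its degree is $(2m+2t+2)/3=2t+4$. The points $\nu(x_j)$ lie on the conic
$uh=v^2$, so all $D_S$ vanish at them. Hence $f(\Delta)=0$ in
$\ZZ[x_1,\ldots,x_n]$, and $f$ lies in $\Ink[3]{n}(K)$ for every field $K$.

Now let $K$ be algebraically closed of characteristic two. Set
$A:=K[u_j,v_j \mid j \in [m]]$, and let $\sigma:P_n \to A$ send $y_J$ to the
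value of $[J]$ at $h_1=\cdots=h_m=1$ and $w_n=(0,0,1)^T$. Then each
$\sigma(y_J)$ is a sum of expressions $u_av_b+v_au_b$. Let $\fp \subseteq A$
be generated by the maximal minors of the $4 \times m$-matrix with columns
$(u_j,v_j,u_j^2,v_j^2)^T$.

We shall use the theorem of Eagon and Northcott \cite[Section
A2.6]{Eisenbud}: such an ideal of minors has codimension at most $m-3$, and
if equality holds, then it is resolved by the Eagon--Northcott complex and
$A/\fp$ is Cohen--Macaulay.

\begin{lm} \label{lm:Prime}
The ideal $\fp$ is prime of codimension $m-3$, and it contains
$\sigma(\Ink[3]{n})$.
\end{lm}

\begin{proof}
Let $Z \subseteq \PP^3 \times \AA^{2m}$ consist of the pairs of a non-zero
$q \in \langle u,v,u^2,v^2 \rangle$, up to scalars, and $m$ points on the
curve $q=0$. The zero set $Y$ of $\fp$ is the projection of $Z$. As $Z$ is
given by $m$ equations, all its components have dimension at least $m+3$. As
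all fibres over $\PP^3$ have dimension $m$, all components have dimension
$m+3$ and dominate $\PP^3$. Since the characteristic is two, a general $q$
has the form $\ell_1+\ell_2^2$ with independent linear forms
$\ell_1,\ell_2$. It follows that the $\GL_2$-translates of the tuples
$(x_j^2,x_j)_{j \in [m]}$ are dense in $Y$. In particular $Y$ is irreducible.
Its codimension is at least $m-3$, hence equal to $m-3$, and $A/\fp$ is
Cohen--Macaulay.

At the point $(x_j^2,x_j)_j$ with general $x_j$, the first three columns of
our matrix are independent. So for $j \geq 4$ the minor with columns
$1,2,3,j$, regarded as a function of $(u_j,v_j)$ alone, is a non-zero
multiple of $u_j+v_j^2$. These $m-3$ minors therefore have independent
differentials at that point. Thus $A/\fp$ is generically reduced and, being
Cohen--Macaulay, reduced.

Finally, if $r \in \Ink[3]{n}$ is homogeneous, then $\sigma(r)$ vanishes at
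all tuples $(x_j^2,x_j)_j$, and $\GL_2$ acts on $\sigma(r)$ by a power of
the determinant. So $\sigma(r)$ vanishes on $Y$.
\end{proof}

Consider the derivation $\partial:=\sum_j v_j\,\partial/\partial u_j$ of
$A$. Its square is again a derivation and kills all variables, so
$\partial^2=0$.

\begin{lm} \label{lm:NotExact}
The element $\sigma(f)$ does not lie in $\partial(\fp)$.
\end{lm}

\begin{proof}
We spell out the Eagon--Northcott resolution
\[ 0 \to E_{2t+1} \xrightarrow{d} \cdots \xrightarrow{d} E_1
\xrightarrow{d} E_0 \xrightarrow{\epsilon} \fp \to 0, \]
recalling that $m-4=2t+1$. Let $\Lambda^s$ be the $A$-module of $s$-forms in
$e_1,\ldots,e_m$. Let $\Gamma_i$ be the vector space with basis $z_\mu$, where
$\mu \in \NN^4$ has coordinate sum $i$; we read $z_\mu$ as zero if $\mu$ has
a negative coordinate. Let $s_l:\Gamma_i \to \Gamma_{i-1}$ lower $\mu_l$ by
one. Then $E_i=\Lambda^{2t+1-i} \otimes \Gamma_i$, and the maps are given by
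\[ d=\widehat{u} \otimes s_1+\widehat{v} \otimes s_2+\alpha \otimes s_3
+\gamma \otimes s_4, \qquad
\epsilon(\phi)\,e_{[m]}=\widehat{u}\,\widehat{v}\,\alpha\gamma\,\phi. \]
Let $\partial$ act on the coefficients of forms. Then
\[ \partial\widehat{u}=\widehat{v}, \qquad \partial\beta=\gamma, \qquad
\partial\widehat{v}=\partial\alpha=\partial\gamma=0, \qquad
\partial\theta=\beta\gamma, \]
and hence $\partial\theta^{[s]}=\beta\gamma\,\theta^{[s-1]}$ for $s \geq 1$.
Define $\tau z_\mu:=(\mu_2+1)z_{\mu+(-1,1,0,0)}$. This operator satisfies
$\tau^2=0$, commutes with $s_1,s_3,s_4$, and satisfies $s_2\tau-\tau
s_2=s_1$. So if we let $\partial$ act on $E_i$ as $\partial \otimes 1+1
\otimes \tau$, then still $\partial^2=0$, and $\partial$ commutes with $d$
and with $\epsilon$.

For $s=0,\ldots,t$ set
\[ \phi_{2s}:=\beta\,\theta^{[t-s]} \otimes z_{(0,0,0,2s)}, \qquad
\phi_{2s+1}:=\theta^{[t-s]} \otimes z_{(0,0,0,2s+1)}, \]
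so that $\phi_i \in E_i$. By \eqref{eq:Formula} we have
$\epsilon(\phi_0)=\sigma(f)$, and the formulas above together with
$\beta\beta=0$ give
\[ \partial\phi_i=d\phi_{i+1} \quad \text{for } 0 \leq i \leq 2t. \]

Suppose that $\sigma(f)=\partial\epsilon(\psi_0)$ with $\psi_0 \in E_0$. By
exactness $\phi_0+\partial\psi_0=d\psi_1$ for some $\psi_1$. Whenever
$\phi_i+\partial\psi_i=d\psi_{i+1}$, applying $\partial$ gives
$d(\phi_{i+1}+\partial\psi_{i+1})=0$, so by exactness we can continue. As the
last differential is injective, we arrive at
\[ 1 \otimes z_{(0,0,0,2t+1)}=\phi_{2t+1}=\partial\psi_{2t+1}. \]
But no element of $\partial(A)$ has a non-zero constant term, and no element
in the image of $\tau$ involves $z_{(0,0,0,2t+1)}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the failure of finiteness in characteristic two]
We may assume that $K$ is algebraically closed. Since
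$u_av_b+v_au_b=\partial(u_au_b)$, we can write $\sigma(y_J)=\partial c_J$
with $c_J \in A$. In particular $\partial$ kills the image of $\sigma$. If we
had $f=\sum_J y_Jr_J$ with $r_J \in \Ink[3]{n}$, then Lemma \ref{lm:Prime}
would give
\[ \sigma(f)=\partial\Bigl(\sum_J c_J\,\sigma(r_J)\Bigr) \in \partial(\fp), \]
contrary to Lemma \ref{lm:NotExact}. So $f$ is a multihomogeneous minimal
generator of $\Ink[3]{2t+6}$ of degree $2t+4$. Applying Lemma
\ref{lm:RaiseK} $k-3$ times proves the first statement. The second follows
because $\Ink{N}$ is finitely generated, so that its translates generate
ideals whose generators have degrees bounded independently of $n$.
\end{proof}

\subsection*{The set-theoretic bound}
Here we may assume that $K$ is algebraically closed. Set $r:=k-1$, and
identify $\AA^r \subseteq \PP^r$ with the set of columns with last entry $1$.
The closure of $\nu(\AA^1)$ is a rational normal curve of degree $r$. Let
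$\cH$ be the closure, in the Hilbert scheme of $\PP^r$, of its orbit under
the group of affine transformations.

The description of the components in the following proof goes back to Artin;
see \cite[Section 2]{CGMS}, where the related problem of points on an
arbitrary rational normal curve is studied.

\begin{lm} \label{lm:Quadrics}
Let $C$ be the underlying set of a member of $\cH$, and suppose that $C$ spans
$\PP^r$. Then $C$ is an intersection of quadrics and imposes at most $2r+1$
conditions on quadrics.
\end{lm}

\begin{proof}
As a flat limit of connected curves, $C$ is connected. Order its irreducible
components $C_1,C_2,\ldots$ so that each meets the union of the earlier ones.
Their degrees $d_i$ add up to at most $r$, and adding $C_i$ increases the
dimension of the span by at most $d_i$. So equality holds throughout. This
means that $C_i$ is a rational normal curve in its span, and that for $i>1$
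this span meets that of the earlier components in just one point. That point
lies on $C_i$ and on an earlier component. Hence $C_1$ imposes $2d_1+1$
conditions on quadrics, and each later $C_i$ at most $2d_i$ new ones.

Suppose that $X_1 \subseteq L_1$ and $X_2 \subseteq L_2$ are intersections of
quadrics in linear spaces, and that $L_1 \cap L_2$ is a single point lying in
$X_1 \cap X_2$. Then $L_1 \cup L_2$ is an intersection of quadrics, and a
quadric in $L_1$ containing $X_1$ extends to a quadric containing $L_2$, and
vice versa. So $X_1 \cup X_2$ is an intersection of quadrics. By induction the
same holds for $C$.
\end{proof}

\begin{proof}[Proof of effective set-theoretic finiteness]
Only one implication needs proof, and we may assume that $y \neq 0$. The ideal
$\Ink{n}$ contains the Pl\"ucker relations and the linear relations
$\sum_{i=0}^k (-1)^i y_{\{j_0,\ldots,j_k\} \setminus \{j_i\}}$ for
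$j_0<\cdots<j_k$. These involve at most $2k$ indices, so they vanish at $y$.
Hence $y$ is the vector of brackets of a matrix of rank $k$ whose row space
contains the all-one vector. After multiplying with an element of $\SL_k$ we
may assume that its columns are points $w_1,\ldots,w_n \in \AA^r$.

Let $S \subseteq [n]$ be such that the $w_j,\ j \in S$ span $\PP^r$. We claim
that $y[S]$ lies on $\Vnk{|S|}$ if and only if these points lie on a member of
$\cH$. Let $X \subseteq (\AA^r)^S$ be the set of images of tuples
$(\nu(x_j))_{j \in S}$ under affine transformations. On spanning tuples the
bracket map is a Zariski-locally trivial principal bundle for the affine
transformations of determinant $1$. The spanning part of $X$ is the pre-image
of the set of non-zero vectors $(\Delta_J(x))_{J \subseteq S}$, because the
latter set is closed under non-zero scalars. So $y[S]$ lies on $\Vnk{|S|}$ if
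and only if $(w_j)_{j \in S}$ lies in $\overline{X}$. Now the scheme of pairs
consisting of a member of $\cH$ and an $S$-tuple of points of $\AA^r$ on it is
flat over the irreducible variety $\cH$, so its part over the open orbit is
dense. It is also proper over $(\AA^r)^S$. Hence its image is $\overline{X}$,
which proves the claim.

Choose $k$ of the points that span $\PP^r$. They impose independent
conditions on quadrics. Extend their index set to a set $S \subseteq [n]$
that is maximal with the latter property. If $|S| \geq 2k$, then a
$2k$-subset of $S$ containing the first $k$ indices gives $2r+2$ spanning
points that impose independent conditions. By the hypothesis and the claim
they lie on a member of $\cH$, contrary to Lemma \ref{lm:Quadrics}. So
$|S|<2k$, and again by the hypothesis and the claim the $w_j,\ j \in S$ lie on
a member $C$ of $\cH$. By maximality of $S$, every quadric containing $C$
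contains all of $w_1,\ldots,w_n$. So all these points lie on $C$ by Lemma
\ref{lm:Quadrics}, and $y$ lies on $\Vnk{n}$ by the claim.
\end{proof}

\section{Remarks}

\begin{enumerate}
\item Our proof of Theorem \ref{thm:AlmostAll} gives no numerical values for
$N$ and $p_0$, since $\delta$ and $c$ come from a well-quasi-order. Nor do we
determine the set of characteristics in which finiteness fails. For each
$k \geq 3$ we have shown that this set is finite and contains $2$, but we do
not know whether it ever contains an odd prime.

\item The proof of Theorem \ref{thm:AlmostAll} uses nothing about $\nu$
except that its entries are integer polynomials. So the theorem also holds
for the ideal of homogeneous relations among the determinants
$\det(q_i(x_j))_{i \in [k],\, j \in J}$ for any $q_1,\ldots,q_k \in \ZZ[x]$.
In characteristic zero this variant is due to \cite[Section 6]{Draisma10}.

\item The relations in the proof of Theorem \ref{thm:Two} are defined over
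$\ZZ$. So the chirality ideals over $\ZZ$ are not generated in bounded degree
either. In particular, for $k \geq 3$ the conjecture in \cite[Section
1.1]{DEFM} fails for the chirality parameterisation, both over $\ZZ$ and over
fields of characteristic two.
\end{enumerate}

\end{document}
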